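\documentclass[12pt, a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\TP}{\mathcal{T}}

\title{Gabor frames for totally positive functions on irregular product sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g\in L^1(\R)$ be a continuous totally positive function and let $\Lambda, M\subset\R$ be separated sets. We prove that
$$\{e^{2\pi i\mu t}g(t-\lambda)\}_{\lambda\in\Lambda,\ \mu\in M}$$
is a frame in $L^2(\R)$ whenever the product of the maximal gaps of $\Lambda$ and $M$ is less than $1$. The constant is sharp. This follows from a comparison theorem: among all sets of frequencies with gaps at most $\beta$, the worst one is $\beta\Z$. For irregular translates and regular modulations of the Poisson kernel we also find the sharp density threshold, which is twice the critical density.
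\end{abstract}

\section{Introduction}

A basic task of time-frequency analysis is the stable recovery of a function from its correlations with translated and modulated copies of a single window. For $g\in L^2(\R)$ we write $\pi_{\lambda,\mu}g(t)=e^{2\pi i\mu t}g(t-\lambda)$.

\begin{definition}
The Gabor system with window $g$ over the product of two sets $\Lambda,M\subset\R$ is
$$\G(g;\Lambda\times M)=\{\pi_{\lambda,\mu}g\}_{\lambda\in\Lambda,\ \mu\in M}.$$
It is a {\it frame} if for some $A,B>0$
\begin{equation}\label{frameineq}
A\|f\|_2^2\leq\sum_{\lambda\in\Lambda,\ \mu\in M}|(f,\pi_{\lambda,\mu}g)|^2\leq B\|f\|_2^2,\qquad f\in L^2(\R).
\end{equation}
\end{definition}

We consider {\it separated} sets, that is, sets in which the distances between distinct points are bounded away from zero. The {\it maximal gap} $\Delta(\Lambda)$ is the supremum of the lengths of the components of $\R\setminus\Lambda$. The lower Beurling density is denoted by $D_-(\Lambda)$.

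\subsection{Gabor frames}
A function $g$ is {\it totally positive} if $\det(g(x_i-y_j))\geq0$ for all $x_1<\dots<x_n$ and $y_1<\dots<y_n$. Let $\TP$ be the class of nonzero continuous integrable totally positive functions. It contains $e^{-t^2}$, $e^{-|t|}$, $1/\cosh t$ and $e^{t-e^t}$.

For rectangular lattices the frame problem in this class is solved: $\G(g;\alpha\Z\times\beta\Z)$ is a frame if and only if $\alpha\beta<1$. This was proved for windows of finite type in \cite{GS}, for windows of Gaussian type in \cite{GRS}, and recently for all $g\in\TP$ by de Dios Pont, Gr\"ochenig, Liehr, Shafkulovska and Taylor \cite{PGLST}. Criteria for the sets $\Lambda\times\beta\Z$ were found for windows of Gaussian type \cite{GRS} and of hyperbolic secant type \cite{BB}. Belov and Semenov \cite{BS2} found one for $e^{-|t|}$, stated in terms of its Fourier transform, the Poisson kernel.

In these results one of the two factors is an arithmetic progression, so that \eqref{frameineq} splits into a family of matrix inequalities. When both factors are irregular there is no such splitting and much less is known. Complete answers exist for the Gaussian \cite{L,S,SW} and for the Cauchy kernel, equivalently the one-sided exponential \cite{BKL}. For general windows there are sufficient conditions which depend on the window, see \cite{SZ} and the recent paper of Gagnaire \cite{Gag}. Even the sets $\alpha\Z\times M$ are poorly understood. For $e^{-|t|}$ they are the subject of an open question in \cite{BS2}.

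\subsection{Irregular product sets}
Our first result gives a sharp condition which does not depend on the window.

\begin{theorem}\label{mainth}
Let $g\in\TP$ and let $\Lambda,M\subset\R$ be separated. If
$$\Delta(\Lambda)\,\Delta(M)<1,$$
then $\G(g;\Lambda\times M)$ is a frame in $L^2(\R)$.
\end{theorem}

For lattices the condition reads $\alpha\beta<1$, so it cannot be relaxed for any $g\in\TP$. To the best of our knowledge, the Gaussian is the only window in $\TP$ for which this statement has appeared before. We deduce it from a comparison theorem.

\begin{theorem}\label{mainth2}
Let $g\in\TP$, let $\Lambda$ be separated and let $\beta>0$. If $\G(g;\Lambda\times\beta\Z)$ is a frame, then $\G(g;\Lambda\times M)$ is a frame for every separated set $M$ with $\Delta(M)\leq\beta$.
\end{theorem}

Thus every semi-regular theorem in the class $\TP$ yields a fully irregular one. For example, by \cite{GRS}, the condition $D_-(\Lambda)>\Delta(M)$ is sufficient for windows of Gaussian type. Likewise, the sufficient condition of \cite{BS2} remains sufficient when the progression $\alpha\Z$ is replaced by any separated set with gaps at most $\alpha$.

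\smallskip

In general the gap of $M$ cannot be replaced by the reciprocal of its density. We show this in the setting of the question from \cite{BS2}.

\begin{theorem}\label{mainth3}
Let $p(t)=\dfrac1{t^2+w^2}$, where $w>0$, and let $\alpha>0$.
\begin{enumerate}
\item If $M$ is separated and $\Delta(M)<1/\alpha$ or $D_-(M)>2\alpha$, then $\G(p;M\times\alpha\Z)$ is a frame.
\item There are separated sets $M$ with $\Delta(M)=1/\alpha$, and separated sets $M$ with $D_-(M)$ arbitrarily close to $2\alpha$, for which $\G(p;M\times\alpha\Z)$ is not a frame.
\end{enumerate}
\end{theorem}

This determines both thresholds exactly, although it is not a description of all admissible sets $M$.

\smallskip

A related idea appears in the paper of Belov and Semenov \cite{BS1} on the shifted sinc-function, see also \cite{BK}. There the translates of a window built from exponentials are recombined so that the frame inequality follows from diagonal dominance along arithmetic progressions. We have no progressions at our disposal, so we establish dominance pointwise. We split an oscillating combination of translates of $g$ into pieces, one for each interval between its zeros. On each interval the corresponding piece dominates all the others (Lemma \ref{dom}). This is exactly what is needed to apply Wirtinger's inequality to every piece with no loss in the constant.

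The use of Wirtinger's inequality in irregular sampling goes back to Gr\"ochenig \cite{Gr92}. Ghosh and Selvan \cite{GhS} applied it to Gabor frames over lattices and obtained frame regions which depend on the window.

\smallskip

{\bf Organization of the paper and notations.} Section \ref{MC} contains the dominance lemma and the main criterion. Theorems \ref{mainth2} and \ref{mainth} are proved in Sections \ref{CT} and \ref{MR}. Section \ref{PK} is devoted to the Poisson kernel.

The relation $U\lesssim V$ means $U\leq CV$, where $C$ does not depend on the variables under consideration. We write $\delta_x$ for the unit mass at $x$, $\chi_E$ for the indicator of a set $E$, and $\partial$ for differentiation.

\section{Main Criterion}\label{MC}

\subsection{Totally positive functions}
By Schoenberg's theorem \cite{Sch}, a function $g\in\TP$ of integral $1$ satisfies
\begin{equation}\label{schoen}
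\int_\R g(t)e^{-zt}dt=e^{\varkappa z^2+\tau z}\prod_k\frac{e^{-z/a_k}}{1-z/a_k}
\end{equation}
near the imaginary axis. Here $\varkappa\geq0$, $\tau\in\R$, the {\it rates} $a_k$ are real and nonzero, and $0<\varkappa+\sum a_k^{-2}<\infty$. We say that $g$ is of {\it finite type} $N$ if $\varkappa=0$ and there are exactly $N$ rates. Continuity forces $N\geq2$.

Both $g$ and $g'$ decay exponentially. In particular, $g$ is Lipschitz and lies in the Feichtinger algebra $M^1(\R)$. Hence the upper bound in \eqref{frameineq} holds for all separated $\Lambda$ and $M$, and only the lower bound will concern us.

If $\varkappa=0$ and $\sum1/|a_k|<\infty$, we translate $g$ so that \eqref{schoen} becomes $\prod(1-z/a_k)^{-1}$. Then $g$ is the convolution of the probability densities $-a_kE_k$, where
$$E_k(t)=\begin{cases}e^{a_kt}\chi_{(0,\infty)}(t),& a_k<0,\\ -e^{a_kt}\chi_{(-\infty,0)}(t),& a_k>0.\end{cases}$$
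The Laplace transform of $E_k$ is $1/(z-a_k)$.

We will use two classical facts.

\smallskip
(A) If $g$ is of finite type and has at least $n$ rates of each sign, then all the determinants $\det(g(x_i-y_j))$ of order at most $n$ are strictly positive. This is a special case of the Schoenberg--Whitney theorem \cite{ScW}.

(B) Every $g\in\TP$ is a uniform limit of functions of finite type with distinct rates and with arbitrarily many rates of each sign. Indeed, truncate the product in \eqref{schoen}, replace $e^{\varkappa z^2}$ by $(1-\varkappa z^2/m)^{-m}$, add large rates, and perturb the multiple ones. The Fourier transforms converge pointwise and are dominated by $C/(1+\xi^2)$.
\smallskip

The next lemma is a form of the variation diminishing property, see \cite{Kar}.

\begin{lemma}\label{sign}
Let $g\in\TP$ have strictly positive determinants of all orders up to $r+1$. Let $\nu_0,\dots,\nu_r$ be finite nonnegative measures carried by disjoint, possibly degenerate, intervals $I_0<\dots<I_r$. Suppose that $F=g*\sum_j(-1)^{r-j}\nu_j$ vanishes at distinct points $x_1,\dots,x_r$. Then $F(t)\prod_i(t-x_i)\geq0$ on $\R$. If one of the $\nu_j$ is zero, then $F=0$.
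\end{lemma}

\begin{proof}
By multilinearity, the functions $g*\nu_j$ with $\nu_j\neq0$ have strictly positive determinants at increasing points. If there are at most $r$ such functions, no nontrivial combination of them has $r$ zeros, so $F=0$.

Otherwise take $x_1<\dots<x_r$ and consider the determinant of $g*\nu_0,\dots,g*\nu_r$ at the points $x_1,\dots,x_r,t$. It has the sign of $\prod(t-x_i)$. Replacing the last function by $F$ does not change the determinant and shows that it is a positive multiple of $F(t)$.
\end{proof}

In particular, if $g*\nu\neq0$ has $r$ zeros, then $\nu$ has at least $r$ sign changes.

\subsection{Diagonal dominance}
Let $n\geq3$, $\lambda_1<\dots<\lambda_n$ and $s_0<\dots<s_n$. Put
$$h_i=s_i-s_{i-1},\qquad q_i(t)=(t-s_{i-1})(s_i-t),\qquad i=1,\dots,n.$$

\begin{lemma}\label{dom}
Let $g\in\TP$ and suppose that the matrix $(g(s_i-\lambda_j))_{1\leq i\leq n-1,\,1\leq j\leq n}$ has rank $n-1$. Let $\varphi=\sum_jc_jg(\cdot-\lambda_j)$ be a nonzero real function vanishing at $s_1,\dots,s_{n-1}$. Then $\varphi=\varphi_1+\dots+\varphi_n$, where $\varphi_i=\sum_jc_{ij}g(\cdot-\lambda_j)$ are real and
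\begin{enumerate}
\item[(a)] $\sum_i|c_{ij}|=|c_j|$ for every $j$;
\item[(b)] $\sum_ih_i^{-1}q_i\varphi_i^2\geq0$ and $\sum_i\varphi_i^2\geq\varphi^2$ on $[s_0,s_n]$;
\item[(c)] $\sum_i|\varphi_i|=|\varphi|$ outside $[s_0,s_n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the rank assumption, the line spanned by $(c_j)$ depends continuously on $g$ in the uniform norm. Property (a) keeps the $c_{ij}$ bounded, and (a)--(c) are preserved in the limit. So by (B) we may assume that $g$ is of finite type with rates $a_1<\dots<a_N$, at least $n+2$ of each sign. By (A), the determinants of $g$ are then strictly positive up to order $n+2$. After removing one or two rates they remain strictly positive up to order $n$.

\smallskip
{\bf Step 1. The decomposition.} Let $V$ be the real span of the functions $g(\cdot-\lambda_j)$. Call an element of $V$ {\it normalized} if its coefficient at $\lambda_n$ is positive. By Cramer's rule, for any $n-1$ points $x_l$ there is a normalized element vanishing at them, and it is unique up to a positive factor. Its $j$-th coefficient has the sign $(-1)^{n-j}$, and its value at $t$ has the sign of $\prod(t-x_l)$. We may assume that $\varphi$ is normalized.

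Let $\varphi_i$ be a normalized element vanishing at all $s_l$ with $l\neq i-1,i$. The numbers $\varphi_i(s_i)$ and $\varphi_{i+1}(s_i)$ have opposite signs. So we can choose the positive factors in such a way that
$$\varphi_i(s_i)+\varphi_{i+1}(s_i)=0,\qquad i=1,\dots,n-1.$$
Then $\sum\varphi_i$ vanishes at $s_1,\dots,s_{n-1}$, and after a common rescaling it equals $\varphi$. All the $\varphi_i$ have the same pattern of signs of coefficients, which gives (a).

Put $W(t)=\prod_{l=0}^n(t-s_l)$ and $u_i=h_i^{-1}q_i\varphi_i$. Then $u_iW\leq0$ for all $i$. Outside $[s_0,s_n]$ all the $q_i$ are negative, so all the $\varphi_i$ have the same sign, and (c) follows. Next,
$$u_i-u_{i+1}=(s_i-t)\,Y_i,\qquad\text{where}\quad Y_i(t)=\frac{t-s_{i-1}}{h_i}\varphi_i(t)+\frac{s_{i+1}-t}{h_{i+1}}\varphi_{i+1}(t).$$
In Steps 2--4 we prove that
\begin{equation}\label{key}
Y_iW\leq0\quad\text{on }\R,\qquad i=1,\dots,n-1.
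\end{equation}

Let us first deduce (b) from \eqref{key}. Fix $t\in(s_{m-1},s_m)$. By \eqref{key} we have $|u_i|-|u_{i+1}|=(s_i-t)|Y_i|$, whence $|u_i(t)|\leq|u_m(t)|$ for all $i$. Also $q_m(t)>0$, $q_i(t)<0$ for $i\neq m$, and
$$\sum_i\frac{h_i}{q_i(t)}=\sum_i\Bigl(\frac1{t-s_{i-1}}-\frac1{t-s_i}\Bigr)=\frac1{t-s_0}+\frac1{s_n-t}>0.$$
Therefore
$$\sum_i\frac{q_i\varphi_i^2}{h_i}=\sum_iu_i^2\frac{h_i}{q_i}\geq u_m^2\sum_i\frac{h_i}{q_i}\geq0.$$
In the same way we get the diagonal dominance
$$\sum_{i\neq m}|\varphi_i(t)|\leq|u_m(t)|\sum_{i\neq m}\frac{h_i}{|q_i(t)|}\leq|\varphi_m(t)|.$$
The sign of $\varphi_m(t)$ is opposite to that of the other pieces, so $|\varphi(t)|\leq|\varphi_m(t)|$. This proves (b) away from the points $s_l$, and there it holds by continuity.

\smallskip
{\bf Step 2. Coordinates in $V$.} Fix $i$. Let $J_0,\dots,J_n$ be the components of $\R\setminus\{\lambda_1,\dots,\lambda_n\}$, listed from left to right. Write $\psi\in V$ as $\psi=g*c$, where $c$ is a measure on $\{\lambda_j\}$. Define linear functionals $\gamma_j$ and $\gamma_{j,k}$ on $V$ by
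$$c(\{\lambda_j\})=(-1)^{n-j}\gamma_j(\psi),\qquad (E_k*c)(t)=(-1)^{n-j}\gamma_{j,k}(\psi)e^{a_kt},\quad t\in J_j.$$
We have $\gamma_{0,k}=0$ if $a_k<0$, and $\gamma_{n,k}=0$ if $a_k>0$. All other pairs $(j,k)$ will be called {\it admissible}. Computing the jump of $E_k*c$ at $\lambda_j$, we get
\begin{equation}\label{jump}
\gamma_{j-1,k}+\gamma_{j,k}=e^{-a_k\lambda_j}\gamma_j,\qquad j=1,\dots,n.
\end{equation}

Let $g_k$ be obtained from $g$ by removing the rate $a_k$, so that $\psi=-a_k\,g_k*E_k*c$. For fixed $k$, the $n$ functions $g_k*(e^{a_kt}\chi_{J_j})$ with admissible $(j,k)$ form a basis of $V$. The coordinates of $\psi$ in this basis are $|a_k|\gamma_{j,k}(\psi)$ with alternating signs, the last sign being $+$.

Let $H$ be the matrix of values of this basis at the $n$ points $s_l$, $l\neq i$. All minors of $H$ are positive. Hence $H^{-1}$ has the checkerboard pattern of signs, and all minors of the matrix $(|H^{-1}_{jl}|)$ are positive. The coordinate vectors of $\varphi_i$ and $\varphi_{i+1}$ are multiples of the $i$-th and $(i+1)$-th columns of $H^{-1}$, with factors $\varphi_i(s_{i-1})$ and $\varphi_{i+1}(s_{i+1})$. These factors have the signs $(-1)^{n-i}$ and $(-1)^{n-i-1}$. It follows that $\gamma_{j,k}(\varphi_i)$ and $\gamma_{j,k}(\varphi_{i+1})$ are positive for admissible pairs, and that
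$$r_{j,k}=\gamma_{j,k}(\varphi_{i+1})/\gamma_{j,k}(\varphi_i)$$
increases with $j$.

Put $r_j=\gamma_j(\varphi_{i+1})/\gamma_j(\varphi_i)$. By \eqref{jump}, the number $r_j$ lies between $r_{j-1,k}$ and $r_{j,k}$. If only one of these two is defined, then $r_j$ is equal to it. Thus $r_{j-1,k}\leq r_j\leq r_{j,l}$ for all $k,l$ for which the terms are defined, and so
\begin{equation}\label{order1}
r_{j,k}\leq r_{j',l}\qquad\text{for admissible pairs with }j<j'.
\end{equation}

\smallskip
{\bf Step 3. Monotonicity in the rate.} We claim that
\begin{equation}\label{order2}
r_{j,k}\leq r_{j,l}\qquad\text{for admissible pairs with }k<l.
\end{equation}
Assume that $r_{j,l}<\theta<r_{j,k}$. The function $(-1)^{n-j}(\varphi_{i+1}-\theta\varphi_i)=g*c$ is nonzero and vanishes at $n-2$ of the points $s_0,\dots,s_n$. Put $b_k=E_k*c$ and $b_l=E_l*c$. By the choice of $\theta$ and by \eqref{order1},
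$$b_l<0<b_k\ \text{ on }J_j,\qquad b_l\leq0\ \text{ on }J_{j+1},\qquad b_k\geq0\ \text{ on }J_{j-1}.$$
Here and below the intervals $J_{-1}$ and $J_{n+1}$ are empty. Consider the continuous function
$$u=E_k*E_l*c=\frac{b_l-b_k}{a_l-a_k}.$$
It satisfies $(e^{-a_kt}u)'=e^{-a_kt}b_l$ and $(e^{-a_lt}u)'=e^{-a_lt}b_k$. It is negative on the closure of $J_j$. By the two differential equations it is also negative on the closures of $J_{j+1}$ and $J_{j-1}$.

The function $e^{-a_kt}u$ is monotone on each of $J_0,\dots,J_n$. So $u$ has as many sign changes as the sequence $u(\lambda_0),\dots,u(\lambda_{n+1})$, where $\lambda_0$ and $\lambda_{n+1}$ are auxiliary points far to the left and far to the right. Two terms of this sequence can be dropped.
\begin{itemize}
\item If $a_k<a_l<0$, the first two terms vanish.
\item If $0<a_k<a_l$, the last two terms vanish.
\item If $a_k<0<a_l$, then $u$ is a single exponential on $J_0$ and on $J_n$, so the first and the last terms are redundant. In this case $1\leq j\leq n-1$.
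\end{itemize}
In each case three consecutive terms among the remaining $n$ are negative. Hence $u$ has at most $n-3$ sign changes. But $g*c=a_ka_l\,g_{kl}*u$ has $n-2$ zeros, where $g_{kl}$ is $g$ without the rates $a_k,a_l$. This contradicts Lemma \ref{sign}, and \eqref{order2} is proved.

\smallskip
{\bf Step 4. Proof of \eqref{key}.} We have $Y_i(t)=t\psi(t)+\psi_0(t)$, where $\psi_0\in V$ and
$$\psi=h_i^{-1}\varphi_i-h_{i+1}^{-1}\varphi_{i+1}=g*c.$$
Differentiating the Laplace transform of $g$, we find $tg(t)=(g*\sum_kE_k)(t)$. Consequently $Y_i=g*\nu$, where $\nu$ consists of atoms at $\lambda_1,\dots,\lambda_n$ and of the density $v=\sum_kE_k*c$. On $J_j$ we have
$$(-1)^{n-j}v(t)=\sum_k\gamma_{j,k}(\psi)e^{a_kt},$$
and $\gamma_{j,k}(\psi)=\gamma_{j,k}(\varphi_i)(h_i^{-1}-h_{i+1}^{-1}r_{j,k})$ for admissible pairs.

By \eqref{order1} and \eqref{order2}, the numbers $\gamma_{j,k}(\psi)$, taken in lexicographic order, are first nonnegative and then nonpositive. So there is $j_0$ such that $(-1)^{n-j}v\geq0$ on $J_j$ for $j<j_0$, and $(-1)^{n-j}v\leq0$ on $J_j$ for $j>j_0$. On $J_{j_0}$ the exponential sum becomes nonincreasing after division by a suitable $e^{a_kt}$. Hence $J_{j_0}$ splits into a left part where this sum is nonnegative and a right part where it is nonpositive. One of the parts may be empty.

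We have obtained $n+2$ consecutive intervals on which $v$ has alternating signs, with $v\leq0$ on the last one. Each atom of $\nu$ lies between two consecutive intervals, and we attach it to the one of the same sign. Finally, $Y_i$ vanishes at all the $n+1$ points $s_0,\dots,s_n$. Lemma \ref{sign}, applied to $-Y_i$ with $r=n+1$, gives \eqref{key}.
\end{proof}

\subsection{The criterion}
Let $S(g,\Lambda)$ be the space of functions $\sum_{\lambda\in\Lambda}c_\lambda g(\cdot-\lambda)$ with real summable coefficients. For $t_0\in\R$ put
$$\|c\|_{t_0}=\sum_\lambda|c_\lambda|(1+|\lambda-t_0|)^2.$$

\begin{theorem}\label{crit}
Let $g\in\TP$, let $\Lambda$ be separated, and let $0<h_0\leq h$ and $K>0$. Suppose that for every $t_0\in\R$ there is a two-sided sequence $Z\subset\R$, all of whose gaps lie in $[h_0,h]$, such that
\begin{enumerate}
\item the evaluations at the points of $Z$ are linearly independent on $S(g,\Lambda)$;
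\item some function in $S(g,\Lambda)$ with $\|c\|_{t_0}\leq K$ vanishes on $Z$ and equals $1$ at $t_0$.
\end{enumerate}
Then $\G(g;\Lambda\times M)$ is a frame for every separated $M$ with $\Delta(M)<1/h$.
\end{theorem}

\begin{proof}
Write $\Delta=\Delta(M)$ and fix $L$ with $h<L<1/\Delta$. Let $f\in L^2(\R)$ and put
$$\mathcal E_\lambda=\sum_{\mu\in M}|(f,\pi_{\lambda,\mu}g)|^2.$$
The implicit constants below do not depend on $f$, $t_0$ and $R$.

\smallskip
{\bf Wirtinger's inequality.} Let $\psi$ be a finite real combination of translates of $g$ and let $x\in\R$. Put
$$F(\omega)=\int_\R f(t)\psi(t)e^{-2\pi i\omega(t-x)}dt,$$
and let $\ell$ be the piecewise linear function which coincides with $F$ on $M$. On each gap of $M$ the difference $F-\ell$ vanishes at both ends, and $\ell'$ is the mean value of $F'$. Hence
$$\|F-\ell\|_2\leq\frac\Delta\pi\|F'-\ell'\|_2\leq\frac\Delta\pi\|F'\|_2,\qquad\|\ell\|_2^2\leq\Delta\sum_{\mu\in M}|F(\mu)|^2.$$
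By Plancherel's theorem,
$$\|f\psi\|_2\leq2\Delta\|(t-x)f\psi\|_2+\Bigl(\Delta\sum_\mu|F(\mu)|^2\Bigr)^{1/2}.$$
We square this, using $(a+b)^2\leq a^2/\vartheta+b^2/(1-\vartheta)$ with $\vartheta=L^2\Delta^2$, and obtain
\begin{equation}\label{wirt}
\int_\R\Bigl(\frac{L^2}4-(t-x)^2\Bigr)|f\psi|^2dt\lesssim\sum_{\mu\in M}|(f,e^{2\pi i\mu t}\psi)|^2.
\end{equation}

\smallskip
{\bf Reduction to finitely many translates.} Fix $t_0$ and $R>3h$. Let $I=[s_0,s_n]$ be the smallest interval with endpoints in $Z$ which contains $[t_0-R,t_0+R]$, and let $s_0<\dots<s_n$ be the points of $Z\cap I$. By (1) and (2), the vectors
$$v_\lambda=\bigl(g(s_1-\lambda),\dots,g(s_{n-1}-\lambda),g(t_0-\lambda)\bigr),\qquad\lambda\in\Lambda,$$
span $\R^n$, and $(0,\dots,0,1)=\sum c_\lambda v_\lambda$ with $\|c\|_{t_0}\leq K$. Truncating the series and correcting the small error, we get a finite representation with $\|c\|_{t_0}\leq2K$.

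Among such representations take one with the smallest support. Its vectors are linearly independent. Otherwise we could move $c$ along a linear relation, in a direction in which $\|c\|_{t_0}$ does not increase, until one more coefficient vanishes. Complete these vectors to a basis $v_{\lambda_1},\dots,v_{\lambda_n}$, adding zero coefficients.

The resulting function $\varphi=\sum_jc_jg(\cdot-\lambda_j)$ satisfies the assumptions of Lemma \ref{dom}. Moreover, $\varphi(t_0)=1$ and $\|c\|_{t_0}\leq2K$. Therefore
\begin{equation}\label{loc}
|\varphi(t)|\lesssim(1+|t-t_0|)^{-2},\qquad |\varphi(t)|\geq\tfrac12\quad\text{for }|t-t_0|\leq\eta,
\end{equation}
where $\eta\in(0,h)$ depends only on $g$, $K$ and $h$.

\smallskip
{\bf Summation.} Apply \eqref{wirt} to $\psi=\varphi_i$ and $x=(s_{i-1}+s_i)/2$. For this $x$ we have
$$\frac{L^2}4-(t-x)^2\geq q_i(t)+\varepsilon,\qquad\text{where }\varepsilon=\frac{L^2-h^2}4>0.$$
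Divide by $h_i$ and sum over $i$. By (b) and (c), the left-hand side is at least
$$\frac\varepsilon h\int_I|f\varphi|^2-\frac1{h_0}\int_{\R\setminus I}|f\varphi|^2\max_i|q_i|.$$
Outside $I$ we have $|q_i(t)|\leq9|t-t_0|^2$, so $\varphi^2\max_i|q_i|\lesssim1$ there by \eqref{loc}. By (a) and the Cauchy--Schwarz inequality, the right-hand side is at most a constant times
$$\sum_\mu\Bigl(\sum_j|c_j|\,|(f,\pi_{\lambda_j,\mu}g)|\Bigr)^2\leq2K\sum_j|c_j|\,\mathcal E_{\lambda_j}\leq4K^2\sum_{\lambda\in\Lambda}\frac{\mathcal E_\lambda}{(1+|\lambda-t_0|)^2}.$$
Thus
$$\int_{|t-t_0|\leq\eta}|f|^2\lesssim\sum_{\lambda\in\Lambda}\frac{\mathcal E_\lambda}{(1+|\lambda-t_0|)^2}+\int_{|t-t_0|\geq R}|f|^2.$$
Let $R\to\infty$ and then integrate over $t_0\in\R$. We arrive at $\|f\|_2^2\lesssim\sum_\lambda\mathcal E_\lambda$.
\end{proof}

\section{Proof of Theorem \ref{mainth2}}\label{CT}

\subsection{Preparations}
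Since $g\in M^1(\R)$, a Gabor frame with window $g$ remains a frame under small linear deformations of the index set \cite[Theorem 7.1]{GOR}. Also, the lower density of its index set is strictly greater than $1$ \cite[Theorem 1.5]{AFK}. So we may increase $\beta$ slightly and then rescale. From now on we assume that
$$\G(g;\Lambda\times\Z)\text{ is a frame},\qquad D_-(\Lambda)>1,\qquad\Delta(M)<1.$$
Fix $\sigma\in(0,1/2)$ with $(1+\sigma)\Delta(M)<1$. We will verify the assumptions of Theorem \ref{crit} with $h_0=1/2$ and $h=1+\sigma$.

We need the Ron--Shen criterion for semi-regular sets, see \cite{GRS,BK}. Let $g$ be continuous with $|g(t)|\lesssim(1+|t|)^{-2}$, and let $\Lambda$ be separated. Then $\G(g;\Lambda\times\Z)$ is a frame if and only if for some $A>0$ the matrices $G_x=(g(x+j-\lambda))_{\lambda\in\Lambda,\,j\in\Z}$ satisfy
\begin{equation}\label{RS}
\|G_xv\|^2\geq A\|v\|^2,\qquad v\in\ell^2(\Z),\quad x\in\R.
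\end{equation}
The criterion is usually stated for almost all $x$. This makes no difference, since $G_x$ is norm continuous in $x$.

Let $\mathcal W$ be the family of weak limits of translates of $\Lambda$. Every sequence of translates has a subsequence converging to an element of $\mathcal W$. Each $\Gamma\in\mathcal W$ has $D_-(\Gamma)>1$, is separated with the same constant as $\Lambda$, and satisfies \eqref{RS} with the same $A$.

Fix $\Gamma\in\mathcal W$ and $x\in\R$, and let $(d_{j\lambda})=(G_x^*G_x)^{-1}G_x^*$. By Jaffard's theorem \cite{Jaf}, the inverse of a boundedly invertible matrix with exponential off-diagonal decay has exponential off-diagonal decay, with uniform constants. Hence $|d_{j\lambda}|\lesssim e^{-\epsilon|x+j-\lambda|}$ for some $\epsilon>0$, uniformly in $\Gamma$ and $x$. Put
$$L_j=\sum_{\lambda\in\Gamma}d_{j\lambda}\,g(\cdot-\lambda),\qquad R_\lambda=g(\cdot-\lambda)-\sum_{j\in\Z}g(x+j-\lambda)L_j,\quad\lambda\in\Gamma.$$
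Then $L_j(x+j)=1$, the function $L_j$ vanishes at the other points of $x+\Z$, and $R_\lambda$ vanishes on all of $x+\Z$. The coefficients of $R_\lambda$ decay exponentially away from $\lambda$, again uniformly.

We have to show that the functions $R_\lambda$ do not all vanish at the places we need. The argument depends on the type of $g$.

\subsection{Windows of finite type}

\begin{lemma}\label{fin}
Let $g$ be of finite type and let $\Gamma\in\mathcal W$. Then $R_\lambda(0)\neq0$ for some $x\notin\Z$ and some $\lambda\in\Gamma$.
\end{lemma}

\begin{proof}
Let $N\geq2$ be the type of $g$. For $a\in\R$ and an integer $m\geq1$ consider the functions
$$\lambda\mapsto\sum_{j=0}^mv_jg(a+j-\lambda).$$
Vanishing outside $(a,a+m)$ imposes at most $N$ linear conditions on $v$. By \eqref{RS}, the interval $(a,a+m)$ therefore contains at least $m+1-N$ points of $\Gamma$. Hence
$$\#\bigl(\Gamma\cap(a,b)\bigr)>b-a-N\qquad\text{for all }a<b.$$

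{\bf Choice of $x$.} Let $n(\cdot)$ be the right-continuous counting function of $\Gamma$ with $n(0)=0$. For $a\leq0\leq b$ put
$$d_-(a)=a-n(a),\qquad d_+(b)=b-n(b-).$$
If $a<b$, then $d_+(b)-d_-(a)=b-a-\#(\Gamma\cap(a,b))<N$. If $a=b=0$, this difference is at most $1<N$. The function $d_+$ is upper semicontinuous, $d_-$ is lower semicontinuous, and $D_-(\Gamma)>1$. So $\max d_+$ and $\min d_-$ are attained, and we can choose $x\notin\Z$ with
$$\max d_+-N<x<\min d_-.$$

Put $X=(x+\Z)\cup\{0\}$. We claim that
\begin{equation}\label{count}
\#\bigl(\Gamma\cap(a,b)\bigr)\geq\#\bigl(X\cap[a,b]\bigr)-N\qquad\text{for }a,b\in X,\ a<b,\ a\leq0\leq b.
\end{equation}
Indeed, at the points of $x+\Z$ the functions $d_\pm$ take values in $x+\Z$. So at these points $d_-\geq x+1$ and $d_+\leq x+N-1$. If $a,b\neq0$, we get $d_+(b)-d_-(a)\leq N-2$, while $\#(X\cap[a,b])=b-a+2$. If $a=0$ or $b=0$, we get $d_+(b)-d_-(a)<N-1$, while $b-a\notin\Z$ and $\#(X\cap[a,b])=\lceil b-a\rceil+1$. In both cases \eqref{count} follows.

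{\bf Counting zeros.} Suppose that $R_\lambda(0)=0$ for all $\lambda\in\Gamma$. This means that
$$F(\lambda)=g(-\lambda)-\sum_jL_j(0)\,g(x+j-\lambda)$$
vanishes on $\Gamma$. The function $F$ belongs to $C^{N-2}(\R)$ and satisfies
$$\prod_{k=1}^N(1+\partial/a_k)F=\delta_0-\sum_jL_j(0)\delta_{x+j}.$$
So $F$ is an exponential polynomial on each gap of $X$, and it does not vanish identically near $0$. Let $(a,b)$ be a maximal interval made of consecutive gaps on none of which $F$ vanishes identically, chosen so that $a\leq0\leq b$.

Apply $N-1$ of the operators $1+\partial/a_k$ to $F$, one after another. The resulting function $\widetilde F$ is a single exponential on each gap, so it can change sign only across points of $X$. By Rolle's theorem, if $F$ has $z$ zeros in a compact subinterval of $(a,b)$, then $\widetilde F$ has at least $z-N+1$ sign changes there. Since $D_-(\Gamma)>1$, the interval $(a,b)$ must be bounded.

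But then $F$ and all the intermediate functions, which are continuous, vanish at $a$ and $b$. Now each application of Rolle's theorem gains one sign change. If $F$ has $z$ zeros in $(a,b)$, we obtain
$$z+N-1\leq\#\bigl(X\cap[a,b]\bigr)-2.$$
This contradicts \eqref{count}.
\end{proof}

\subsection{The remaining windows}

\begin{lemma}\label{inf}
Let $g$ be not of finite type, let $\Gamma\in\mathcal W$ and let $x=0$. Then $R_\lambda(y)\neq0$ for some $\lambda\in\Gamma$ and some $y\in(0,\sigma)$.
\end{lemma}

\begin{proof}
Write $R_\lambda=g*\nu$, where $\nu$ is a measure on $\Gamma$. Its mass at $\lambda$ is $1-\sum_jg(j-\lambda)d_{j\lambda}$. For each $j$ we have $\sum_\lambda g(j-\lambda)d_{j\lambda}=1$. By the exponential decay, it follows that
$$\sum_{\lambda\in\Gamma\cap I}\sum_jg(j-\lambda)d_{j\lambda}=|I|+O(1)$$
for all intervals $I$. Since $D_-(\Gamma)>1$, every sufficiently long interval contains a point $\lambda\in\Gamma$ with $\nu(\{\lambda\})\neq0$. Take such a point, and suppose that $R_\lambda=0$ on $(0,\sigma)$.

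{\bf Case $\varkappa>0$ or $\sum1/|a_k|=\infty$.} If $\varkappa>0$, then $R_\lambda$ is entire. Otherwise, order the rates by increasing modulus. The density $-a_kE_k$ is bounded by $|a_k|$, and its derivative is a measure of total variation $2|a_k|$. Hence
$$\|R_\lambda^{(m)}\|_\infty\lesssim\prod_{k\leq m+1}2|a_k|,$$
and $R_\lambda$ is quasianalytic by the Denjoy--Carleman theorem. In both situations $R_\lambda\equiv0$. This is impossible, because $\nu\neq0$ and $\hat g$ has no real zeros.

{\bf Case $\varkappa=0$ and $\sum1/|a_k|<\infty$.} There are infinitely many rates of some sign. Suppose that they are negative, and choose the point $\lambda$ above with $\lambda<0$. (If they are positive, choose $\lambda>\sigma$ and argue symmetrically.) Fix $y\in(0,\sigma)\setminus\Gamma$ and put $\chi=\chi_{(-\infty,y)}$.

Let $\rho_m$ be the convolution of the densities $-a_kE_k$ with $k>m$. Since $R_\lambda$ vanishes near $y$, we have
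$$\prod_{k\leq m}(1-\partial/a_k)(\chi R_\lambda)=\chi\cdot(\rho_m*\nu).$$
The mean and the variance of $\rho_m$ tend to zero, and $y$ is not an atom of $\nu$. So the right-hand side converges weakly to $\chi\nu$. Taking Fourier transforms and passing to the limit, we get $\chi R_\lambda=g*(\chi\nu)$.

The Laplace transform of $\chi R_\lambda$ is analytic in a half-plane $\operatorname{Re}z<\epsilon'$ with $\epsilon'>0$. By the last identity it equals
$$\prod_k(1-z/a_k)^{-1}\sum_{\lambda'<y}\nu(\{\lambda'\})e^{-z\lambda'}.$$
Hence the series vanishes at all negative rates, and these tend to $-\infty$. On the other hand, $\chi\nu\neq0$. So, as $z\to-\infty$, the series is asymptotic to its nonzero term with the largest $\lambda'$. This is a contradiction.
\end{proof}

\subsection{End of the proof}
Suppose that the assumptions of Theorem \ref{crit} fail for every $K$. Then for each $m$ they fail with $K=m$ at some point $t_m$. Passing to a subsequence, we may assume that $\Lambda_m=\Lambda-t_m$ converges weakly to some $\Gamma\in\mathcal W$. Choose $x$, $\lambda$ and $y$ for $\Gamma$ by Lemma \ref{fin} (with $y=0$) or by Lemma \ref{inf} (with $x=0$). Take $\lambda_m\in\Lambda_m$ with $\lambda_m\to\lambda$.

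The matrices $G_x^*G_x$ of the sets $\Lambda_m$ converge entrywise to that of $\Gamma$. They have uniform exponential decay and satisfy \eqref{RS}, so their inverses also converge entrywise. Let $L_j^m$ and $R^m$ be the functions $L_j$ and $R_{\lambda_m}$ constructed for $\Lambda_m$. By dominated convergence, $R^m(y)\to R_\lambda(y)\neq0$.

For $g$ of finite type put
$$Z=x+\Z,\qquad\varphi=\frac{R^m}{R^m(0)}.$$
Otherwise put
$$Z=(\Z\setminus\{0\})\cup\{y\},\qquad\varphi=L^m_0-\frac{L^m_0(y)}{R^m(y)}R^m.$$
In both cases the gaps of $Z$ lie in $[1/2,1+\sigma]$, the function $\varphi$ vanishes on $Z$, and $\varphi(0)=1$. The functions $L^m_j$ and $R^m$ show that the evaluations on $Z$ are linearly independent. Finally, the norms $\|c\|_0$ of the coefficients of $\varphi$ stay bounded as $m\to\infty$. After translation by $t_m$ this contradicts the choice of $t_m$. So Theorem \ref{crit} applies. \qed

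\section{Proof of Theorem \ref{mainth}}\label{MR}

After rescaling we may assume that $\Delta(M)=1$ and $\Delta(\Lambda)<1$. By Theorem \ref{mainth2} it is enough to check \eqref{RS}.

We use the Kadets-type theorem from \cite[Theorem 1.2]{PGLST}. It states that for each $g\in\TP$ there is $x_*\in\R$ with the following property: if $\sup_k|y_k-k-x_*|<1/2$, then the matrix $(g(y_k-l))_{k,l\in\Z}$ is invertible on $\ell^2(\Z)$.

For any $x$ and $k$, the set $x-\Lambda$ contains a point $y_k$ with $|y_k-k-x_*|\leq\Delta(\Lambda)/2<1/2$. The corresponding rows of $G_x$ form, after the change of index $l=-j$, an invertible matrix. So each $G_x$ is bounded from below. The optimal lower bound is continuous and $1$-periodic in $x$, and \eqref{RS} follows. \qed

\section{Poisson kernel}\label{PK}

In this section we prove Theorem \ref{mainth3}. Rescaling changes only the value of $w$, so we take $\alpha=1$. By the Fourier transform, $\G(p;M\times\Z)$ is a frame if and only if $\G(g;\Z\times(-M))$ is a frame, where $g(t)=e^{-2\pi w|t|}\in\TP$.

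\subsection{Sufficient conditions}
If $\Delta(M)<1$, we apply Theorem \ref{mainth}. Now let $D_-(M)>2$. The function
$$b(t)=\sinh\bigl(2\pi w(1-|t|)\bigr)\chi_{[-1,1]}(t)$$
is a linear combination of $g(t-1)$, $g(t)$ and $g(t+1)$. By Beurling's sampling theorem, the exponentials with frequencies in $-M$ form a frame in $L^2$ on every interval of length $2$. Hence
$$\|f\|_2^2\lesssim\sum_{n\in\Z}\|f\,b(\cdot-n)\|_2^2\lesssim\sum_{n,\mu}|(f,\pi_{n,-\mu}b)|^2\lesssim\sum_{n,\mu}|(f,\pi_{n,-\mu}g)|^2.$$

\subsection{Sharpness}
For $M=\Z$ the system is not a frame by the Balian--Low theorem. It remains to construct examples of density close to $2$.

Let $m$ be a large integer and let $\eta_1,\dots,\eta_m$ be distinct points of $(0,1/m)$. Put
$$\Phi(z)=\frac1{\sin\pi z}\prod_{j=1}^m\sin\frac{\pi(z-\eta_j-iw)}{2m}\,\sin\frac{\pi(z-\eta_j+iw)}{2m}.$$
This function is $2m$-periodic, real on the real line, and bounded as $|\operatorname{Im}z|\to\infty$. It has simple poles at the integers, with real residues $c_k\neq0$. By Liouville's theorem it differs from
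$$\frac\pi{2m}\sum_{k=1}^{2m}c_k\cot\frac{\pi(z-k)}{2m}$$
by a real constant. Therefore
$$F(x):=\sum_{k\in\Z}c_k\,p(x-k)=-\frac1w\operatorname{Im}\Phi(x+iw)=-\frac1w\operatorname{Im}H(x)\prod_{j=1}^m\sin\frac{\pi(x-\eta_j)}{2m},$$
where
$$H(x)=\frac1{\sin\pi(x+iw)}\prod_{j=1}^m\sin\frac{\pi(x-\eta_j+2iw)}{2m}.$$

Let $\rho=\sqrt m$ and consider the intervals $I_1=(-\rho,0)$, $I_2=(1/m,\rho)$ and $I_3=(\rho,2m-\rho)$. For $|a|<\pi/2$ and $b>0$ we have
$$\arg\sin(a+ib)=\frac\pi2-\arctan\frac{\tan a}{\tanh b},$$
and this argument decreases by $\pi$ when $a$ increases by $\pi$. So, as $m\to\infty$, the argument of each of the $m$ factors in the numerator of $H$ decreases by $\pi/2+o(1)$ on $I_1$ and on $I_2$, and by $o(1)$ on $I_3$, uniformly in $j$. The argument of $1/\sin\pi(x+iw)$ increases by $\pi|I|+O(1)$ on any interval $I$.

Thus $\arg H$ changes by $-\pi m/2+o(m)$ on each of $I_1$ and $I_2$, and by $2\pi m+o(m)$ on $I_3$. Consequently $\operatorname{Im}H$ has at least $3m-o(m)$ zeros in these intervals. Together with the points $\eta_j$, this gives $4m-o(m)$ distinct zeros of $F$ in one period.

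Let $M$ be the $2m$-periodic set generated by these zeros. It is separated, and $D_-(M)\geq2-o(1)$. Put $v_k=c_k$ for $|k|\leq R$ and $v_k=0$ otherwise. Then $\|v\|^2\to\infty$ as $R\to\infty$. Since $F=0$ on $M$, we have
$$\Bigl|\sum_kv_k\,p(k-\mu)\Bigr|\lesssim\frac1{1+\bigl||\mu|-R\bigr|},\qquad\mu\in M.$$
So $\|G_0v\|$ stays bounded, and \eqref{RS} fails for the window $p$ and the set $M$. Hence $\G(p;M\times\Z)$ is not a frame. By the first part of the theorem $D_-(M)\leq2$, so $D_-(M)\to2$ as $m\to\infty$. \qed

\end{document}
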